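\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\pl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial_{\rm b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{{\rm b}\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{A short proof of optimal regularity for $\db$\\
on $q$-concave $CR$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
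Barkatou's local homotopy formula on $q$-concave $CR$ manifolds, with
its $\cC^{\ell+1/2}$ estimates, is derived from one application of
Stokes' theorem and one elementary lemma on a Fourier integral.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We give a short, self-contained proof of the following theorem of
Barkatou \cite{Ba}.

\begin{theorem}\label{main}
Let $M\subset\C^n$ be a $q$-concave $CR$ generic $\cC^2$ submanifold of
codimension $k$, let $z_0\in M$, and put $m=n-k$. There are an open
neighborhood $M_0$ of $z_0$ in $M$ and kernels $\cR_r(\zeta,z)$, for
$0\le r\le q-1$ and $m-q\le r\le m$, such that the following holds, with
$\cR_{-1}=0$.

\smallskip
{\rm(i)} Let $\Omega\Subset M_0$ be a domain with piecewise $\cC^1$
boundary, and let $0\le r\le q-1$ or $m-q+1\le r\le m$. Every $\cC^1$
$(0,r)$-form $f$ on $\ol\Omega$ satisfies, on $\Omega$,
\begin{equation}\label{hom}
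f=\db\int_\Omega f\wedge\cR_{r-1}+\int_\Omega\db f\wedge\cR_r
-\int_{\bO}f\wedge\cR_r .
\end{equation}

{\rm(ii)} Let $\ell\ge0$ be an integer. Assume that $M$ is $\cC^{\ell+2}$
if $r\ge m-q$, and $\cC^{\ell+3}$ if $r\le q-1$. Then, for every open
$\Omega\Subset M_0$, the operator $f\mapsto\int_\Omega f\wedge\cR_r$ is
bounded from $\cC^\ell_{0,r+1}(\Omega)\cap L^\infty(\Omega)$ to
$\cC^{\ell+1/2}_{0,r}(\Omega)$.
\end{theorem}

\begin{remark}
In \cite{Ba} the last two terms of \eqref{hom} are printed with the
opposite signs. In any one degree this amounts to replacing $\cR_r$ by
$-\cR_r$. The kernels $(-1)^{r+1}\cR_r$ give that right-hand side in all
degrees at once, with $(-1)^rf$ on the left. Some such adjustment is
needed when $q\ge2$: an identity $f=\db Tf-T\db f$ for compactly
supported forms in two consecutive degrees would force $\db f=-\db f$.
\end{remark}

Airapetjan and Henkin \cite{AH} obtained homotopy formulas on these
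manifolds with a gain of any H\"older exponent below $1/2$. The proof of
Theorem \ref{main} in \cite{Ba} has two stages. A first fundamental
solution is built from iterated barycentric subdivisions of $2^k$
simplices, and is verified by descending in $k$ steps from the
Bochner--Martinelli--Koppelman formula through wedges attached to $M$. It
is then deformed into a second one, which satisfies the sharp estimate.
The construction closest to ours is the later one of Barkatou and
Laurent-Thi\'ebaut \cite{BL}, summarized in \cite[sect.~1]{La}. Their
Leray maps depend smoothly on the conormal direction, and their kernel is
a sum of $2^k$ Cauchy--Fantappi\`e integrals over simplices, each
associated with a pair of wedges. Polyakov \cite{Po} proves sharp
estimates for a formula with a compact remainder. He integrates over
tubes shrinking to $M$, and assumes a smooth family of negative subspaces
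for the Levi form.

Our proof needs no wedges, tubes, simplices or auxiliary fundamental
solution, and no integral formula in $\C^n$. The point is to let the
conormal parameter $\xi$ range over a whole ball of $\R^k$, with a
barrier $\Phi$ that is smooth across $\xi=0$. The integral of
$e^{-s\Phi}$ in $\xi$ is then the Fourier transform of a test function.
Fourier inversion gives an approximate identity as $s\to\infty$, and
Stokes' theorem between $s=0$ and $s=\infty$ gives \eqref{hom}. The decay
of the same Fourier transform gives the exponent $1/2$. Higher
derivatives are handled by vector fields that annihilate $\Phi$ exactly.

Several ingredients are borrowed. Barriers depending on a conormal
direction, with a Hermitian correction of small rank, go back to
\cite{AH}. Exponential weights in Cauchy--Fantappi\`e formulas appear in
Berndtsson--Andersson \cite{BA}, and Tr\`eves \cite{Tr} combines them
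with the Fourier transform to obtain homotopy formulas for $\db$. Using a
holomorphic square as a Gaussian in the totally real directions is the
device of Baouendi--Tr\`eves \cite{BT}. Correcting eigenvalues by a
smooth function of a Hermitian matrix is a standard trick
\cite[ch.~VII]{De}. The integration by parts in section 3.2 is a version
of those in \cite{MM}, \cite{Ba} and \cite{GW}.

Section 1 contains the barrier and the Fourier lemma. Part (i) of the
theorem is proved in section 2, and part (ii) in section 3. For $q=0$ one
may take $\cR_m=0$, so we assume $q\ge1$.

\section{Preliminaries and notations}

\paragraph{1.1.}
We write $a\cdot b=\sum a_jb_j$ and $\langle a,b\rangle=a\cdot\ol b$. For
a vector of functions $g=(g_1,\dots,g_j)$ we put
$\omega(g)=dg_1\wedge\dots\wedge dg_j$. Products of manifolds carry the
product orientation. To integrate a form over some of the factors, we
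first move their differentials to the left. The letters $c,C$ denote
positive constants that may change from line to line.

The $\cC^a$ norm on a set $K$ is written $\|\cdot\|_{a,K}$. As in
\cite[sect.~1.1]{Ba}, H\"older conditions on an open set are imposed on
its compact subsets. Thus (ii) says that the integral is of class
$\cC^{\ell+1/2}$, and that each compact $K\subset\Omega$ admits a compact
$K'\subset\Omega$ with
\begin{equation}\label{bound}
\Big\|\int_\Omega f\wedge\cR_r\Big\|_{\ell+1/2,K}
\le C\big(\|f\|_{\ell,K'}+\|f\|_{0,\Omega}\big).
\end{equation}

\paragraph{1.2. Coordinates and forms.}
That $M$ is $CR$ generic means that it has real local defining functions
with $\ol\pl\rho_1\wedge\dots\wedge\ol\pl\rho_k\ne0$. It is $q$-concave
(where $2q\le m$) if, for every $\xi\in\R^k\setminus\{0\}$, the Levi form
of $\xi\cdot\rho$ has at least $q$ negative eigenvalues on each complex
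tangent space.

Write $z=(z',z'')\in\C^m\times\C^k$ and $z''=x+iy$. We use the usual
holomorphic coordinates in which $z_0=0$ and $M$ is given by
\begin{equation}\label{normal}
\rho:=\psi(z',x)-y=0,\qquad \psi(z',x)=L(z')+o(|z'|^2+|x|^2),
\end{equation}
where $L$ is an $\R^k$-valued Hermitian form. To obtain them, make $M$
tangent to $\{y=0\}$ at $0$ by an affine change. The quadratic part of
the graphing function is $L(z')+\im H(z',x)$ for a holomorphic quadratic
polynomial $H$, and we replace $z''$ by $z''-H(z',z'')$.

Define Hermitian matrices $L_\xi$ by
$\langle L_\xi u,u\rangle=\xi\cdot L(u)$. These are the Levi forms at
$0$. Since $L_{-\xi}=-L_\xi$, each $L_\xi$ with $\xi\ne0$ has at least
$q$ eigenvalues of each sign.

Let $M_0$ be the part of $M$ over a small ball centered at $0$ in the
variables $(z',x)$. We identify $M_0$ with this ball, which gives it an
orientation, a Lebesgue measure $dV$, and real partial derivatives
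$\pl_\nu$, $1\le\nu\le n+m$. On $M_0\times M_0$ we write $\pl^\zeta_\nu$
and $\pl^z_\nu$.

The forms $dz_1,\dots,dz_n,d\ol z_1,\dots,d\ol z_m$ are a coframe near
$\ol M_0$, of class $\cC^{\ell+1}$ if $M$ is $\cC^{\ell+2}$. Forms of
type $(0,r)$ on $M$ are taken modulo $dz_1,\dots,dz_n$. So they are
uniquely written $f=\sum f_J\,d\ol z^J$ with $J\subset\{1,\dots,m\}$, and
$\db f$ is the class of $df$. For a continuous $(0,r-1)$-form $u$, the
current $\db u$ is defined by
\begin{equation}\label{weak}
\int\db u\wedge\varphi=(-1)^r\int u\wedge d\varphi
\end{equation}
for test forms $\varphi$ of type $(n,m-r)$.

\paragraph{1.3. Barrier function.}
For $\zeta,z\in M_0$ put $w=\zeta-z$. The two ranges of degrees are
treated together by setting
\[
(p,\eps)=(\zeta,1)\ \text{ in the \emph{upper case} }r\ge m-q,\qquad
(p,\eps)=(z,-1)\ \text{ in the \emph{lower case} }r\le q-1 .
\]
Let $B=\{\xi\in\R^k:|\xi|<2\}$.

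\begin{lemma}\label{Q}
There is a $\cC^\infty$ family of Hermitian $m\times m$ matrices
$Q(\xi)$, $\xi\in\R^k$, such that
\[
Q(0)=I,\qquad \eps L_\xi+Q(\xi)>0\ \text{ on }\ol B,\qquad
\rank Q(\xi)\le m-q\ \text{ for }|\xi|\ge1 .
\]
\end{lemma}

\begin{proof}
By compactness and homogeneity there is $\delta>0$ such that $\eps L_\xi$
has at least $q$ eigenvalues $\ge\delta$ whenever $|\xi|\ge1$. Let
$A=\max_{\ol B}\|L_\xi\|$. Choose
$\kappa\in\cC_c^\infty((-\infty,\delta))$ with $0\le\kappa\le1$ and
$\kappa=1$ on $[-A,0]$, and set
\[
h(\lambda)=(1-\lambda)\kappa(\lambda),\qquad Q(\xi)=h(\eps L_\xi).
\]
We have $h(0)=1$,
$\lambda+h(\lambda)=\kappa(\lambda)+(1-\kappa(\lambda))\lambda>0$ on
$[-A,A]$, and $h=0$ on $[\delta,\infty)$. This gives the three
properties. For smoothness, write
$Q(\xi)=\int\hat h(\sigma)e^{i\sigma\eps L_\xi}d\sigma$ with $\hat h$
rapidly decreasing. The formula
$\pl e^{X}=\int_0^1e^{\theta X}(\pl X)e^{(1-\theta)X}d\theta$ and
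unitarity show that the $\xi$-derivatives of order $j$ of
$e^{i\sigma\eps L_\xi}$ are $O(|\sigma|^j)$.
\end{proof}

For $1\le j\le k$ put
\[
\gamma_j=2\Big(\frac{\pl\rho_j}{\pl z_1}(p),\dots,
\frac{\pl\rho_j}{\pl z_n}(p)\Big),\qquad
\tau_j=\gamma_j\cdot w,\qquad t_j=\im\tau_j .
\]
Our Leray map and barrier function are
\begin{equation}\label{G}
G=\sum_{j=1}^k(\xi_j-\tau_j)\gamma_j+\big(\,\ol{Q(\xi)w'},\,0\big),
\qquad
\Phi=G\cdot w=(\xi-\tau)\cdot\tau+\langle Q(\xi)w',w'\rangle .
\end{equation}
They are of class $\cC^1$, and smooth in $\xi$. Below,
$\pl/\pl x_j$ always acts on the variable $\zeta$.

\begin{lemma}\label{barrier}
If $M_0$ is small enough, then:

{\rm(i)} For each $z\in M_0$ the map $\zeta\mapsto(w',t)$ is an oriented
$\cC^1$ chart on $M_0$, bi-Lipschitz uniformly in $z$. The matrix
$\pl\tau/\pl x$ is invertible on $\ol M_0\times\ol M_0$.

{\rm(ii)} $|\re\tau|\le C|w|^2$ and $\re\Phi\ge c|w|^2$ on
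$B\times M_0\times M_0$.
\end{lemma}

\begin{proof}
At $\zeta=z=0$ we have $d_\zeta\tau=i\,dx$. So on a small ball
$\pl\tau/\pl x$ is invertible, and the differential of
$\zeta\mapsto(w',t)$ is within $1/2$ of the identity. As the ball is
convex, (i) follows.

Since $\re\tau=d\rho(p)(w)$ and $\rho(\zeta)=\rho(z)=0$, Taylor's formula
gives
\begin{equation}\label{taylor}
\re\tau=\eps\int_0^1(1-\theta)\,\rho''(p-\eps\theta w)(w,w)\,d\theta,
\end{equation}
where $\rho''$ is the real Hessian. By \eqref{normal},
$|\re\tau-\eps L(w')|\le\eta|w|^2$, with $\eta\to0$ as $M_0$ shrinks.
Hence
\[
\re\Phi\ge\langle(\eps L_\xi+Q(\xi))w',w'\rangle+|t|^2
-2\eta|w|^2-C|w|^4 .
\]
By Lemma \ref{Q} and (i), the first two terms add up to at least
$c|w|^2$, with $c$ unaffected by shrinking $M_0$. This proves (ii).
\end{proof}

We now fix $M_0$, small enough for both cases, and denote by
$dV_z(\zeta)$ the Lebesgue measure in the chart $(w',t)$.

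\paragraph{1.4. A Fourier integral.}
For $\beta\in\cC_c^\infty(B)$ and $s\ge0$ set
\[
I_\beta(s,\zeta,z)=\int_B\beta(\xi)\,e^{-s\Phi}\,d\xi .
\]

\begin{lemma}\label{fourier}
{\rm(i)} For $j=0,1$, uniformly in $z\in M_0$,
\[
\int_{M_0}|w|^j\,|I_\beta|\,dV(\zeta)\le C(1+s)^{-n-j/2}.
\]

{\rm(ii)} If $a$ is bounded and measurable on $M_0$ and continuous at
$z$, then
\[
\lim_{s\to\infty}s^n\int_{M_0}a(\zeta)\,I_\beta\,dV_z(\zeta)
=\pi^m(2\pi)^k\,a(z)\,\beta(0).
\]
\end{lemma}

\begin{proof}
Write $\Phi=i\xi\cdot t+\Psi$, where
$\Psi=\xi\cdot\re\tau-\tau\cdot\tau+\langle Q(\xi)w',w'\rangle$. By Lemma
\ref{barrier}, $\re\Psi\ge c|w|^2$, and the $\xi$-derivatives of $\Psi$
of positive order are $O(|w|^2)$. So each $\xi$-derivative of
$\beta e^{-s\Psi}$ is $O(e^{-cs|w|^2})$, with a smaller $c$. Since
$I_\beta$ is the Fourier transform of this function at the point $st$,
\begin{equation}\label{decay}
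|I_\beta|\le Ce^{-cs|w|^2}(1+s|t|)^{-k-1}.
\end{equation}
Substitute $w'=u/\sqrt s$ and $t=v/s$, so that $dV_z=s^{-n}du\,dv$. Then
$(\sqrt s|w|)^j|I_\beta|$ is bounded by the integrable function
$Ce^{-c|u|^2}(1+|v|)^{-k-1}$. This proves (i) for $s\ge1$, and the case
$s\le1$ is trivial.

Now fix $(u,v)$ and let $s\to\infty$. Then $\zeta\to z$, and
$\sqrt s\,w$ tends to the tangent vector at $z$ with coordinates $(u,0)$
in our chart. By \eqref{taylor}, $s\re\tau$ has a limit $\Lambda(u)$ that
does not depend on $v$. Also $s\,\tau\cdot\tau\to0$, because
$\tau=O(1/s)$. By dominated convergence the limit in (ii) equals
\[
a(z)\int_{\C^m}\int_{\R^k}\Big(\int_B\beta(\xi)\,
e^{-\xi\cdot\Lambda(u)-\langle Q(\xi)u,u\rangle}\,
e^{-i\xi\cdot v}\,d\xi\Big)\,dv\,du .
\]
By Fourier inversion and $Q(0)=I$, the integral in $v$ is
$(2\pi)^k\beta(0)e^{-|u|^2}$. Finally $\int e^{-|u|^2}du=\pi^m$.
\end{proof}

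\section{A fundamental solution for $\db$}

\paragraph{2.0. Notations.}
Let $\cA^j$ be the algebra of functions $a$ near $\ol M_0\times\ol M_0$
such that $a$ and all $\pl^z_\nu a$ are of class $\cC^j$. Let $\cE^j$ be
the ideal of those that vanish on the diagonal. Elements of $\cE^0$ are
$O(|w|)$. Nowhere vanishing elements of $\cA^j$ are invertible in
$\cA^j$, and for $j\ge1$ first derivatives map $\cA^j$ into $\cA^{j-1}$.

\paragraph{2.1. The kernels.}
Fix $\chi\in\cC_c^\infty(B)$ with $\chi=1$ for $|\xi|\le1$. On
$[0,\infty)\times B\times M_0\times M_0$, with variables
$(s,\xi,\zeta,z)$, consider the continuous $2n$-form
\[
\Theta=c_0\,e^{-s\Phi}\,\omega(sG)\wedge\omega(w),\qquad
c_0=\pm(2\pi i)^{-n}.
\]
The differentials are taken in all the variables, and the sign is chosen
in Lemma \ref{identity}. For $S>0$ put
\[
R^S=\int_{[0,S]\times B}\chi\,\Theta,\qquad
P^S=\int_{\{S\}\times B}\chi\,\Theta .
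\]
We expand these forms in the coframe of section 1.2 and drop the terms
containing some $dz_j$. Let $R^S_r$ be the part of $R^S$ of degree $r$
in $z$.

\begin{lemma}\label{structure}
Each coefficient of $R^S$ is a finite sum of terms
\[
E(\zeta,z)\int_0^Ss^{n-1}I_\beta\,ds,
\]
where $\beta\in\cC^\infty_c(B)$ and $E$ do not depend on $S$, and $E$ is
continuous and $O(|w|)$. Under the hypotheses of Theorem
\ref{main}\,{\rm(ii)}, $E\in\cE^\ell$.
\end{lemma}

\begin{proof}
The coefficient of $ds\wedge\omega(\xi)$ in $\omega(sG)$ is $s^{n-1}$
times a signed sum of wedge products of the forms $d_{\zeta,z}G_j$, each
multiplied by a minor of order $k+1$ of the matrix
$(G,\pl_{\xi_1}G,\dots,\pl_{\xi_k}G)$. These minors do not change if the
first column is replaced by
\[
G-\sum_j\xi_j\pl_{\xi_j}G=-\sum_j\tau_j\gamma_j
+\Big(\,\ol{\big(Q-\textstyle\sum_j\xi_j\pl_{\xi_j}Q\big)w'},\,0\Big).
\]
Expanding, we get terms of the stated form. Each $E$ is a component of
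$w$ or $\ol w$ times a polynomial in the following functions: the
components of $w,\ol w,\gamma_j$, their first derivatives, and the
coefficients of the coordinate differentials in the coframe. All of these
are continuous.

Under the hypotheses of (ii) they are all $\cC^{\ell+1}$, except for the
first derivatives of $\gamma_j$ in the upper case. Those are $\cC^\ell$
and independent of $z$. So all of them belong to $\cA^\ell$.
\end{proof}

For any $E=O(|w|)$, Lemma \ref{fourier}\,(i) gives
\begin{equation}\label{size}
\int_{M_0}s^{n-1}|E\,I_\beta|\,dV(\zeta)\le C(1+s)^{-3/2}.
\end{equation}
Hence $R^S$ has a limit $R$ as $S\to\infty$. The convergence holds in
$L^1(dV(\zeta))$ uniformly in $z$ and, by \eqref{decay}, locally
uniformly off the diagonal. We define
\begin{equation}\label{kernel}
\cR_r=(-1)^{(k+1)(r+1)}R_r ,
\end{equation}
using the upper case for $r\ge m-q$ and the lower case for $r\le q-1$.

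\begin{remark}
Carrying out the integration in $s$ shows that $R$ is a single
Cauchy--Fantappi\`e integral:
\[
R=c_0(n-1)!\int_B\frac{\chi(\xi)}{\Phi^n}
\sum_{j=1}^n(-1)^{j-1}G_j\bigwedge_{l\ne j}dG_l\wedge\omega(\zeta).
\]
\end{remark}

\paragraph{2.2. The homotopy formula.}
We first show that $P^S$ is an approximate identity.

\begin{lemma}\label{identity}
For one choice of the sign of $c_0$ the following holds. If
$\Omega\Subset M_0$ is open and $f$ is a continuous $(0,r)$-form on
$\ol\Omega$, then $\int_\Omega P^S\wedge f\to f$ pointwise and boundedly
on $\Omega$ as $S\to\infty$.
\end{lemma}

\begin{proof}
On $\{s=S\}$ we have $\Theta=c_0S^ne^{-S\Phi}\omega(G)\wedge\omega(w)$.
The part of $\chi\,\omega(G)\wedge\omega(w)\wedge f(\zeta)$ of top degree
in $(\xi,\zeta)$ is a finite sum of terms
\[
\beta(\xi)\,a(\zeta,z)\;\omega(\xi)\wedge dV_z(\zeta)\wedge d\ol z^J,
\]
with $a$ bounded and continuous on $\Omega\times\Omega$. By Lemma
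\ref{fourier} the integrals are uniformly bounded, and their limit is
determined by the value of this part at $\xi=0$, $\zeta=z$.

At that point $w=0$, $\tau=0$ and $d\re\tau=0$, so
\[
d\tau_j=\gamma_j\cdot dw=i\,dt_j,\qquad
dG=\sum_j\gamma_j\,(d\xi_j-d\tau_j)+(d\ol{w'},0).
\]
Let $\Delta$ be the determinant formed from the last $k$ components of
$\gamma_1,\dots,\gamma_k$. Then
$\Delta\,\omega(w)=\omega(w')\wedge\omega(\tau)$, and therefore
\[
\omega(G)\wedge\omega(w)
=\Delta\;\omega(\ol{w'})\wedge\omega(\xi)\wedge\omega(w)
=i^k\,\omega(\ol{w'})\wedge\omega(\xi)\wedge\omega(w')\wedge\omega(t).
\]
This form contains every $d\ol\zeta_j-d\ol z_j$, $j\le m$. So in its
product with $f(\zeta)$ we may replace $d\ol\zeta^J$ by $d\ol z^J$. The
part of top degree in $(\xi,\zeta)$ is thus
\[
\pm\,i^k(2i)^m\,\omega(\xi)\wedge dV_z(\zeta)\wedge f(z),
\]
with a sign depending only on $n$ and $k$. By Lemma \ref{fourier}\,(ii)
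the limit is $\pm c_0(2\pi i)^nf(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Let $\varphi$ be a test form of type $(n,m-r)$ on $\Omega$, and put
\[
X=[0,S]\times B\times\ol\Omega\times\Omega,\qquad
\alpha=\chi(\xi)\,f(\zeta)\wedge\varphi(z).
\]
The holomorphic form $c_0e^{-g\cdot w}\omega(g)\wedge\omega(w)$ on
$\C^n\times\C^n$ has top holomorphic degree, so it is closed. Its
pull-back by the $\cC^1$ map $(sG,w)$ is $\Theta$. Stokes' theorem,
applied to smooth approximations of this map in the $\cC^1$ norm, gives
\begin{equation}\label{stokes}
\int_{{\rm b}X}\Theta\wedge\alpha=\int_X\Theta\wedge
\big(d\chi\wedge f\wedge\varphi+\chi\,df\wedge\varphi
+(-1)^r\chi\,f\wedge d\varphi\big).
\end{equation}
Both $\omega(w)\wedge\varphi$ and $\omega(w)\wedge d\varphi$ contain all
the $d\zeta_j$ and $dz_j$. So the other factors may be computed modulo
these differentials. In particular $df$ may be replaced by $\db f$.

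We claim that the term with $d\chi$ vanishes. The only part of
$\omega(sG)$ that contributes to it has degree $r$ in $d\ol z$ and degree
$m-r$ in $d\ol\zeta$. On the support of $d\chi$ we have
$\rank Q(\xi)\le m-q$.

In the upper case the sum $\sum(\xi_j-\tau_j)\gamma_j$ in \eqref{G} is
holomorphic in $z$. So $d\ol z$ enters $\omega(sG)$ only through the
components of $\ol{Q(\xi)}\,d\ol{z'}$, which span a space of dimension at
most $m-q<r$. In the lower case that sum is holomorphic in $\zeta$, and
in the same way the degree in $d\ol\zeta$ is at most $m-q<m-r$. This
proves the claim.

The form $\Theta$ restricts to zero on $\{s=0\}$, and $\alpha$ has
compact support in $\xi$ and $z$. The remaining faces of $X$ are
$\{s=S\}$, with sign $+1$, and $\{\zeta\in\bO\}$, with sign
$(-1)^{k+1}$. By \eqref{weak}, formula \eqref{stokes} therefore says
that, as currents on $\Omega$,
\[
\int_\Omega P^S\wedge f=\db\int_\Omega R^S_{r-1}\wedge f
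+\int_\Omega R^S_r\wedge\db f+(-1)^k\int_{\bO}R^S_r\wedge f .
\]
Let $S\to\infty$. The left side tends to $f$ by Lemma \ref{identity}, and
the three integrals on the right converge locally uniformly on $\Omega$.
Since $R$ has degree $2n-k-1$, moving $f$ and $\db f$ to the left and
using \eqref{kernel} gives \eqref{hom}.
\end{proof}

\section{End of proof of Theorem \ref{main}}

Assume the hypotheses of (ii). By Lemma \ref{structure} and \eqref{size},
each coefficient of $\int_\Omega f\wedge\cR_r$ is a finite sum of terms
\[
T_EF(z)=\int_0^\infty U_s(z)\,ds,\qquad
U_s(z)=s^{n-1}\int_{M_0}F(\zeta)\,E(\zeta,z)\,I_\beta\,dV(\zeta).
\]
Here $F$ is a coefficient of $f$, extended by zero, and $E\in\cE^\ell$.
(The density of $\omega(\zeta)\wedge\omega(\ol{\zeta'})$ with respect to
$dV$ is $\cC^{\ell+1}$ and has been absorbed in $E$.) We keep $\beta$
fixed.

\paragraph{3.1. $\cC^{1/2}$-estimates.}
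These follow from Lemma \ref{fourier}\,(i) alone.

\begin{lemma}\label{half}
If $E\in\cE^0$ and $F\in L^\infty(M_0)$, then
$\|T_EF\|_{1/2,M_0}\le C\|F\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{G}, $\pl^z_\nu I_\beta$ is a finite sum of terms
$s\,a(\zeta,z)I_{\beta'}$ with $a$ bounded and
$\beta'\in\cC_c^\infty(B)$. Since $E=O(|w|)$ and $\pl_\nu^zE$ is bounded,
Lemma \ref{fourier}\,(i) gives
\[
|U_s|\le C(1+s)^{-3/2}\|F\|_\infty,\qquad
|\pl_\nu U_s|\le C(1+s)^{-1/2}\|F\|_\infty .
\]
So $|T_EF|\le C\|F\|_\infty$. For two points $z^1,z^2$ at distance $d$ in
the ball $M_0$,
\[
|T_EF(z^1)-T_EF(z^2)|\le C\|F\|_\infty
\int_0^\infty\min\big(s^{-3/2},\,s^{-1/2}d\big)\,ds
=4C\|F\|_\infty\,d^{1/2}.\qedhere
\]
\end{proof}

\paragraph{3.2. $\cC^{\ell+1/2}$-estimates.}
The next lemma moves derivatives from $T_EF$ to $F$.

\begin{lemma}\label{commute}
Let $1\le j\le\ell$ and $E\in\cE^j$. For each $\nu$ there are
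$E_0,\dots,E_{n+m}\in\cE^{j-1}$ such that
\[
\pl_\nu T_EF=T_{E_0}F+\sum_{\mu=1}^{n+m}T_{E_\mu}(\pl_\mu F)
\qquad\text{for all }F\in\cC^1_c(M_0).
\]
\end{lemma}

\begin{proof}
Define complex vector fields $Y$ and $D$ by
\[
a=-\Big(\frac{\pl\tau}{\pl x}\Big)^{-1}(\pl^z_\nu+\pl^\zeta_\nu)\tau,
\qquad Y=\pl^\zeta_\nu+\sum_{l=1}^ka_l\frac{\pl}{\pl x_l},\qquad
D=\pl^z_\nu+Y .
\]
The first derivatives of $\tau$ lie in $\cA^\ell$, by the proof of Lemma
\ref{structure}. The field $\pl^z_\nu+\pl^\zeta_\nu$ is tangent to the
diagonal, where $\tau$ and $E$ vanish. Hence $a_l\in\cE^\ell$ and
$DE\in\cE^{j-1}$.

By construction $D\tau=0$ and $Dw'=D\ol{w'}=0$. For fixed $\xi$, the
function $\Phi$ is a polynomial in $\tau,w',\ol{w'}$. Thus $D\Phi=0$ and
$DI_\beta=0$, so that
$\pl_\nu^z(EI_\beta)=(DE)I_\beta-Y(EI_\beta)$. Integration by parts in
$\zeta$ gives
\[
\pl_\nu U_s=s^{n-1}\int_{M_0}
\big[(DE+E\dv Y)\,F+E\,YF\big]\,I_\beta\,dV(\zeta),
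\]
where $\dv Y=\sum\pl a_l/\pl x_l\in\cA^{\ell-1}$. The coefficients of $F$
and of $\pl_\mu F$ in the bracket lie in $\cE^{j-1}$. By \eqref{size} the
integral of this identity over $0\le s<\infty$ converges uniformly in
$z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Let $K\subset\Omega$ be compact. Choose $\kappa\in\cC_c^\infty(\Omega)$
equal to $1$ near $K$, and let $K'$ be its support. Applying Lemma
\ref{commute} up to $\ell$ times, and then Lemma \ref{half}, we find that
$T_E(\kappa F)$ is of class $\cC^{\ell+1/2}$ with
\[
\|T_E(\kappa F)\|_{\ell+1/2,M_0}\le C\|F\|_{\ell,K'} .
\]
For $z$ near $K$ and $\zeta$ in the support of $1-\kappa$ we have
$\re\Phi\ge c>0$. There the $z$-derivatives of $EI_\beta$ of order at
most $\ell+1$ are continuous and $O((1+s)^{\ell+1}e^{-cs})$. So
$T_E((1-\kappa)F)$ is of class $\cC^{\ell+1}$ near $K$, with norm at most
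$C\|F\|_{0,\Omega}$. Adding the two estimates gives \eqref{bound}.
\end{proof}

\end{document}
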